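\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{thm-others}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Zeros of harmonic polynomials]{Zeros of harmonic polynomials and the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only straight lines and the intermediate value theorem, of the Khavinson--Lee--Saez theorem that a harmonic polynomial of degrees $n>m$ can have $m^2+m+n$ or more zeros. The proof yields $n(m+1)$ zeros, and a variant with Chebyshev polynomials yields $n(m+2)-m-\gcd(n,m)$. We also shorten the proofs of the same authors' bound for real coefficients and of their curvature criterion.
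\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{harmonic polynomial} is a function
$$h(z)=p(z)+\ol{q(z)},$$
where $p=p_n$ and $q=q_m$ are polynomials in $z$ with $\deg p=n$ and $\deg q=m$. We take $n>m\geq 1$, since for constant $q$ the Fundamental Theorem of Algebra applies, and write $Z_{n,m}$ for the largest number of distinct zeros that $h$ can have. The starting point of the subject is the following result \cite{Wil}.

\begin{thm-others}[Wilmshurst]
$Z_{n,m}\leq n^2$, with equality for $m=n-1$.
\end{thm-others}

Wilmshurst proposed the finer bound $3n-2+m(m-1)$. For $m=1$ it was proved by Khavinson and \'Swi\c{a}tek \cite{KS}, and Geyer \cite{Gey} used Thurston's topological characterization of polynomials to show that it is attained. For various larger $m$ it fails \cite{LLL,HLLM,LS,Lun}. Our main purpose is to simplify the proof of the following general lower bound \cite[Theorem 3]{KLS}.

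\begin{thm-others}[Khavinson--Lee--Saez]
$Z_{n,m}\geq m^2+m+n$.
\end{thm-others}

Since $n\geq m+1$, we have $n(m+1)\geq m^2+m+n$. Thus their theorem is contained in our first one.

\begin{thm}\label{thm:lines}
For suitable $b\in\CC$, $c\in\CC\setminus\{0\}$ and $\epsilon>0$, the harmonic polynomial
$$h(z)=\epsilon z^n+\re\big(c(z-b)^m\big)$$
has at least $n(m+1)$ distinct zeros.
\end{thm}

Here $q=c(z-b)^m/2$ and $p=\epsilon z^n+q$. The same argument gives more when $z^n$ is replaced by the Chebyshev polynomial $T_n$, defined by $T_n(\cos w)=\cos nw$.

\begin{thm}\label{thm:cheb}
For all sufficiently small $\epsilon>0$, the harmonic polynomial
$$h(z)=\epsilon T_n(z)+\im\big((z+1)^m\big)$$
has at least $n(m+2)-m-\gcd(n,m)$ distinct zeros.
\end{thm}

In the opposite direction, we recover \cite[Theorem 1]{KLS}, where the next bound is derived from Bernstein's mixed area theorem for the zeros off both coordinate axes.

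\begin{thm}\label{thm:real}
If $p_n$ and $q_m$ have real coefficients, then $p_n+\ol{q_m}$ has at most $n^2-n$ non-real zeros.
\end{thm}

Section \ref{sec:proofs} contains the three proofs, which are independent of one another.

\begin{remark}\hspace{0.1cm}
\begin{itemize}
\item[(i)] The proof in \cite{KLS} introduces a polynomial $T$ with a zero of order $m+1$ and $\deg(T-z^n)=m$. Under a genericity assumption on the critical points of $T$, it follows the branches of the curve $\im T=0$ to infinity and counts the sectors they must cross. In Theorem \ref{thm:lines} only straight lines are intersected.

\item[(ii)] The closest earlier construction is Lundberg's \cite{Lun}. He restricted $\epsilon z^n+2\re q$ to the lines $\im z^n=0$ and obtained $\lceil n\sqrt m\,\rceil$ zeros by taking $q$ at random. He asked for a choice of $q$ giving about $mn$ zeros, and Theorem \ref{thm:lines} supplies one. The idea of crossing two pencils of lines is Wilmshurst's \cite{Wil}. The device of counting zeros for both signs of a perturbation and keeping the better sign appears, for another purpose, in \cite[Section 3]{LRZ}.

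\item[(iii)] Since $\gcd(n,m)\leq n-m$, the count in Theorem \ref{thm:cheb} is at least $n(m+1)$. For $m=1$ it equals $3n-2$. Hence we also obtain $Z_{n,m}\geq 3n-2$, which is deduced in \cite[Theorem 2]{KLS} from Geyer's theorem. In particular, $\epsilon T_n(z)+\im z$ shows without any dynamics that the bound of \cite{KS} is sharp. (Geyer proves the stronger conjecture of Crofoot and Sarason, which we do not address.)
\end{itemize}
\end{remark}

Together with a recent upper bound, Theorem \ref{thm:lines} determines the order of growth of $Z_{n,m}$, uniformly in both degrees.

\begin{cor}
For all $n>m\geq1$ we have $mn<Z_{n,m}<5mn$.
\end{cor}

\begin{proof}
Theorem \ref{thm:lines} gives the first inequality. Lundberg, Rosen and Zhang \cite[Theorem 1.1]{LRZ} prove that $Z_{n,m}\leq(4m+1)n-5m$, which gives the second.
\end{proof}

Our last topic is the number of zeros in one component of the set
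$$\Omega=\{z:|f(z)|<1\},\qquad f=p'/q'.$$
Let $D$ be a component of $\Omega$, and let $z(s)$ be the counterclockwise arclength parametrization of $\partial D$. At points where $f'\neq0$, put
$$\kappa=\frac{d}{ds}\arg\frac{d\,q(z(s))}{ds}.$$
In Section \ref{sec:caustic} we give a short proof of the criterion in \cite[Theorem 4]{KLS}.

\begin{thm}[Khavinson--Lee--Saez]\label{thm:curv}
Suppose that $f$ has exactly one zero in $D$, counting multiplicity, and that $q'\neq0$ on $\ol D$. The following are equivalent:
\begin{itemize}
\item[i)] $\kappa/|f'|<-1/2$ at some point of $\partial D$ where $f'\neq0$.
\item[ii)] For some $\theta\in\RR$ and $A\in\CC$, the function $e^{i\theta}p+A-\ol q$ has at least two zeros in $D$.
\end{itemize}
\end{thm}

\begin{remark}\hspace{0.1cm}
\begin{itemize}
\item[(a)] The condition on $q'$ holds whenever $p'$ and $q'$ are coprime. It is used in the proof in \cite{KLS}, though not stated in the theorem, and it cannot be dropped. For $p=z^3/3$ and $q=z^2/2$ we have $f=z$ and $\kappa=2$, yet $p-\ol q$ is not injective on the real interval $(-1,1)$.

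\item[(b)] For i)$\Rightarrow$ii), one integral identity replaces the analysis of cusps and self-intersections in \cite{KLS}. Comparing increments of $p$ and $q$ in order to treat all $\theta$ at once is a familiar device, see \cite{HM}. For ii)$\Rightarrow$i) we condense the three-arc argument of \cite{KLS}. A counterpart of this implication in the unit disk is Mocanu's conjecture, proved by Bshouty and Lyzzaik \cite{BL}.
\end{itemize}
\end{remark}

\section{Proofs of Theorems \ref{thm:lines}, \ref{thm:cheb} and \ref{thm:real}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lines}}

Let $L_1,\dots,L_n$ be the lines through $0$ on which $z^n$ is real, and fix a point $b$ on none of them. The zero set of
$$u(z)=\re\big(c(z-b)^m\big)$$
consists of $m$ lines through $b$, which rotate as $\arg c$ varies. Choose $c\neq0$ so that none of them passes through $0$ or is parallel to any $L_j$. They then cut each $L_j$ into $m+1$ open intervals, on which $u\neq0$.

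Mark a point in each of these $n(m+1)$ intervals, and take $\epsilon>0$ so small that
$$g(z)=|u(z)|-\epsilon|z|^n$$
is positive at every marked point. At a finite endpoint of an interval we have $u=0$ and $z\neq0$, so $g<0$. At an infinite end $g\to-\infty$, because $n>m$. By the intermediate value theorem, $g$ has two zeros in each interval. These $2n(m+1)$ points are distinct, since the $L_j$ meet only at $0$ and $g(0)>0$.

At each of these points $z^n$ is real, so either $\epsilon z^n+u$ or $\epsilon z^n-u$ vanishes there. One of the two functions therefore has at least $n(m+1)$ zeros. If it is the second, replace $c$ by $-c$. \qed

\subsection{Proof of Theorem \ref{thm:cheb}}

Put $u(z)=\im\big((z+1)^m\big)$. Since $u=0$ on $\RR$, the $n$ distinct real zeros of $T_n$ are zeros of $h$. To find non-real zeros, let $\theta_j=\pi j/n$ for $1\leq j\leq n-1$ and consider the arcs
$$\gamma_j(t)=\cos(\theta_j-it)=\cos\theta_j\cosh t+i\sin\theta_j\sinh t,\qquad t\geq0.$$
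They are simple and disjoint, because the cosine is injective on the strip $0<\re w<\pi$, and for $t>0$ they lie in the upper half-plane. On them $T_n$ is real and nonzero:
$$T_n(\gamma_j(t))=(-1)^j\cosh nt.$$

The argument of $\gamma_j(t)+1$ starts at $0$ and tends to $\theta_j$. For each integer $k$ with $0\leq k<mj/n$, let $t_k$ be the first time at which it equals $\pi k/m$. Then $u(\gamma_j(t_k))=0$, and the times $0=t_0<t_1<\cdots$ cut $\gamma_j$ into $\lceil mj/n\rceil$ open pieces. The argument is not constant on any piece, so we can mark a point on each piece where $u\neq0$.

For small $\epsilon>0$, the function $g=|u|-\epsilon|T_n|$ is positive at all marked points. It is negative at the finite endpoints of the pieces and tends to $-\infty$ at infinity. Hence it has two zeros on each piece. At such a zero $z$,
$$\epsilon T_n(z)=\pm u(z),\qquad T_n(\ol z)=T_n(z),\qquad u(\ol z)=-u(z),$$
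so $h$ vanishes at $z$ or at $\ol z$. Different points $z$ of the upper half-plane give different zeros of $h$. Altogether $h$ has at least
$$n+2\sum_{j=1}^{n-1}\Big\lceil\frac{mj}{n}\Big\rceil
=n+\sum_{j=1}^{n-1}\Big(\Big\lceil\frac{mj}{n}\Big\rceil+\Big\lceil m-\frac{mj}{n}\Big\rceil\Big)$$
zeros. Each summand on the right is $m+1$, except for the $\gcd(n,m)-1$ indices with $n\mid mj$, for which it is $m$. The total is $n(m+2)-m-\gcd(n,m)$. \qed

\subsection{Proof of Theorem \ref{thm:real}}

As $h$ is real on $\RR$, we can write $h(x+iy)=U+iyV$ with $U,V\in\RR[x,y]$. Up to a nonzero constant, the leading forms of $U$ and $yV$ are the real and imaginary parts of $(x+iy)^n$. These forms are coprime in $\CC[x,y]$, since a common factor would divide both $(x+iy)^n$ and $(x-iy)^n$. Thus $U$ and $V$ are coprime, of degrees $n$ and $n-1$. Every non-real zero of $h$ solves $U=V=0$, and by B\'ezout's theorem this system has at most $n(n-1)$ solutions. \qed

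\subsection{Consequences for Wilmshurst's conjecture}

With $d=\gcd(n,m)$, Theorem \ref{thm:cheb} gives
$$Z_{n,m}-\big(3n-2+m(m-1)\big)\geq(m-1)(n-m-1)-(d-1).$$
Since $d-1\leq\min(m-1,\,n-m-1)$, the right side is positive whenever $2\leq m\leq n-2$ and $(n,m)\neq(4,2)$. So Wilmshurst's conjecture is false for every pair of degrees other than the known cases $m=1$ and $m=n-1$ and possibly the pair $(4,2)$, which we leave undecided.

For $m=n-2$ we obtain $Z_{n,n-2}\geq n^2-n$. The value $n^2-\frac32n+o(n)$ was conjectured in \cite{KLS}. Lee and Saez \cite{LS} had already exceeded it, with $n^2-Cn+O(1)$ zeros, where $C\approx1.47$.

\section{The curvature criterion: Proof of Theorem \ref{thm:curv}}\label{sec:caustic}

The map $f$ from $D$ to the unit disk is proper and has one zero, so it is a conformal bijection. Its inverse extends continuously to the closed disk, because the cluster set at $e^{it}$ is a connected subset of the finite set $\{f=e^{it}\}$. Denote the boundary values of the inverse by $\eta(t)$. Since $f(\eta(t))=e^{it}$, the curve $\partial D$ is a Jordan curve parametrized by $\eta$. It is analytic, with $|\eta'|=1/|f'|$, except at finitely many corners. A corner is a point $z_0$ where $f-f(z_0)$ vanishes to order $k\geq2$. The interior angle there is $\pi/k$, so $\arg\eta'$ jumps by $\pi-\pi/k\in(0,\pi)$.

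Following \cite{KLS}, set
$$\Psi(t)=\arg\eta'(t)+\arg q'(\eta(t))+t/2,$$
with branches that are continuous apart from these jumps. The tangent of $\partial D$ turns by $2\pi$ in total, and $q'\neq0$ on $\ol D$. Hence, away from the corners,
\begin{equation}\label{eq:Psi}
\Psi(t+2\pi)=\Psi(t)+3\pi,\qquad \Psi'=\frac{\kappa}{|f'|}+\frac12.
\end{equation}
Let $P=p\circ\eta$, $Q=q\circ\eta$ and $\rho=|Q'|>0$. From $P'=e^{it}Q'$ we get
\begin{equation}\label{eq:PQ}
P'=\rho\, e^{i(\Psi+t/2)},\qquad Q'=\rho\, e^{i(\Psi-t/2)}.
\end{equation}
Condition ii) says that $H_\theta=e^{i\theta}p-\ol q$ fails to be injective on $D$ for some $\theta$.

\medskip
\noindent\textbf{Case 1: i) holds.} By \eqref{eq:Psi} there is a corner-free interval $[a,b]$, shorter than $2\pi$, on which $\Psi$ decreases strictly and by less than $\pi$. By \eqref{eq:PQ},
\begin{multline*}
|Q(b)-Q(a)|^2-|P(b)-P(a)|^2\\
=2\int_a^b\!\!\int_a^b\rho(s)\rho(t)\sin\big(\Psi(s)-\Psi(t)\big)\sin\frac{s-t}{2}\,ds\,dt<0.
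\end{multline*}
Thus $|q(z)-q(w)|-|p(z)-p(w)|$ is negative for $z,w\in D$ close to $\eta(a)$ and $\eta(b)$ respectively. It is positive for distinct $z,w$ close to a fixed point of $D$, because $|p'|<|q'|$ there. The set of pairs of distinct points of a plane domain is connected, so this difference vanishes at some such pair. For that pair, $H_\theta(z)=H_\theta(w)$ with a suitable $\theta$. Hence ii) holds.

\medskip
\noindent\textbf{Case 2: i) fails.} Now $\Psi$ is nondecreasing, with jumps smaller than $\pi$. Fix $\theta$ and consider the caustic $\Gamma=H_\theta\circ\eta$. By \eqref{eq:PQ},
$$\Gamma'(t)=2i\rho\,e^{i(t+\theta)/2}\sin(\Psi+\theta/2).$$
The sine cannot vanish on an interval, since $H_\theta$ takes each value finitely often by Wilmshurst's theorem. So by \eqref{eq:Psi} there is a strictly increasing sequence $(t_l)_{l\in\mathbb Z}$, with $t_{l+3}=t_l+2\pi$, such that $l\pi<\Psi+\theta/2<(l+1)\pi$ on $(t_l,t_{l+1})$. In the formula
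$$\frac{d}{dt}\re\big(e^{-i(t_l+\theta)/2}\,\Gamma(t)\big)=-2\rho\,\sin\frac{t-t_l}{2}\,\sin(\Psi+\theta/2),$$
both sines change sign at $t_l$ and are nonzero elsewhere in $(t_{l-1},t_{l+1})$. Therefore this real part is strictly monotone on $[t_{l-1},t_{l+1}]$, and $\Gamma$ is injective there. The points $\eta(t_l)$ divide $\partial D$ into three arcs, any two of which are adjacent. It follows that $H_\theta$ is injective on $\partial D$, so $\Gamma$ is a Jordan curve.

The Jacobian of $H_\theta$ is negative in $D$. By the argument principle for harmonic functions \cite{DHL}, the number of preimages in $D$ of a point off $\Gamma$ is then minus the winding number of $\Gamma$ about that point, and so is at most one. If $H_\theta$ took some value twice in $D$, then, being a local diffeomorphism, it would take all nearby values at least twice, including values off $\Gamma$. Thus $H_\theta$ is injective on $D$ for every $\theta$, and ii) fails. \qed

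\end{document}
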